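\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MV}{\mathfrak{M}V(X)}
\newcommand{\Mb}{\mathfrak{M}_b(X)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[The Nullstellensatz for weighted algebras]{The Nullstellensatz and the spectrum for weighted algebras of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46G20, 46E50, 32A15}
\keywords{entire functions on Banach spaces, exponential type, Nullstellensatz, corona theorem, spectrum, convolution}

\begin{abstract}
We prove that, on every complex Banach space, finitely many entire functions of zero exponential type with no common zero generate the unit ideal in the algebra of entire functions of bounded type. The growth condition is optimal. On $\ell_p$ the statement holds up to order $p$ and minimal type, and it fails for every positive type. We also parametrize the spectrum of the algebra of functions of zero exponential type. It is a group, and each of its elements agrees with a point evaluation on any given finite set of functions. In particular, evaluations are dense. This spectrum is in general larger than that of the algebra of bounded type, which answers a question of Carando and Sevilla-Peris.
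\end{abstract}

\maketitle

\section*{Introduction}

This article is about common zeros of entire functions on a complex Banach space $X$. Let $H_b(X)$ be the Fr\'echet algebra of entire functions that are bounded on bounded sets. A growth function $\omega$ gives the weights $V=\{e^{-\omega(\|\cdot\|)/n}\}_n$ and the smaller algebra
\begin{multline*}
HV(X)=\{f:X\to\cc\text{ holomorphic}:\\
\|f\|_\eps=\sup_{x\in X}|f(x)|e^{-\eps\omega(\|x\|)}<\infty\text{ for all }\eps>0\}.
\end{multline*}
For $\omega(t)=t$ these are the functions of zero exponential type. We write $\Mb$ and $\MV$ for the spectra of the two algebras, that is, their sets of continuous characters.

When $X$ has finite dimension, entire functions $f_1,\dots,f_N$ without common zeros satisfy an identity
\begin{equation}\label{bezout}
f_1h_1+\dots+f_Nh_N=1,\qquad h_1,\dots,h_N\in H_b(X).
\end{equation}
In infinite dimensions they may all vanish at a character that is not an evaluation, and then \eqref{bezout} has no solution. The study of these characters goes back to Aron, Cole and Gamelin \cite{ACG}, who showed that each of them is a limit of evaluations when tested on polynomials. For polynomials the Nullstellensatz is due to Zagorodnyuk \cite{Z96}. For transcendental functions, the closest results we know come from cluster value theorems \cite{ACGLM,CGMS}. Carando, Galicer, Muro and Sevilla-Peris \cite{CGMS} solve \eqref{bezout} when $X^*$ has the bounded approximation property, $\sum|f_j|$ is bounded below on bounded sets, and all but one of the $f_j$ are limits of polynomials of finite type. Vanishing theorems give holomorphic solutions on certain spaces with a basis \cite[Theorem 14.6]{Pa}, with no control on bounded sets.

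\smallskip
Our main result (Theorem~\ref{null}) is the following. \emph{If $X$ is any complex Banach space and $f_1,\dots,f_N$ have zero exponential type and no common zero, then \eqref{bezout} has a solution.} No lower bound is assumed. We deduce this from the equality
\begin{equation}\label{range}
\{(\phi(f_1),\dots,\phi(f_N)):\phi\in\MV\}=\{(f_1(x),\dots,f_N(x)):x\in X\},
\end{equation}
which holds for all $f_1,\dots,f_N\in HV(X)$ (Theorem~\ref{main}). In particular, $HV(X)$ has no corona: $X$ is dense in $\MV$.

Zero exponential type is the exact limit of the theorem, since on $\ell_1$ it fails for three functions of arbitrarily small positive type. Smoother spaces allow faster growth. We show that the critical order is $p$ on $\ell_p$ and $\min(p,2)$ on $L_p$ (Theorem~\ref{critical}). We make no claim about the growth of the $h_j$, which requires lower bounds for $\sum|f_j|$ already in one variable \cite{Ho}, nor about the density of $X$ in $\Mb$ for the topology defined by all of $H_b(X)$.

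\smallskip
The proof requires a description of the spectrum. For symmetrically regular $X$, Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM} showed that $\Mb$ is a union of copies of $X^{**}$. Carando and Sevilla-Peris \cite{CS} did the same for $\MV$, and left open whether the two spectra coincide. We prove, for every $X$, that $\MV$ is a group under convolution and that the logarithm maps it bijectively onto an explicit space of sequences (Theorem~\ref{spectrum}). It follows that $\MV\ne\Mb$ for all the spaces $\ell_p$ and $L_p$.

The terms of these sequences are functionals that vanish on products of polynomials of lower degree. Zagorodnyuk \cite{Z06} used such functionals in his study of $\Mb$ by infinite convolutions. The formal correspondence between characters and derivations is classical for Hopf algebras (see \cite{Ma}, and \cite{DS} for growth conditions), and convolution power series on duals of spaces of minimal type appear in white noise analysis \cite{KLS}.

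The central step is to show that zeros cannot escape to infinity along a one-parameter subgroup of the spectrum (Theorem~\ref{flow}). We choose a zero at which a weighted Jacobian is almost maximal, as in the Wiman--Valiron method and Brody's lemma \cite{Br}. Near this point the zero set has a parametrization of a fixed size, and this bounds the rate at which the maximum can decrease.

\smallskip
We end with some notation. The closed unit ball of $X$ is $B_X$, and $\mathcal P(^kX)$ is the space of continuous $k$-homogeneous polynomials, normed by the supremum on $B_X$. The $k$-homogeneous Taylor term of $f$ at $0$ is $P_kf$. We put $\tau_xf=f(x+\cdot)$ and $\delta_x(f)=f(x)$. Functionals and operators act on tuples of functions componentwise.

\section{Convolution in weighted algebras}

Throughout the article we are in one of two situations.

\smallskip
\noindent\textbf{(I)} $X$ is an arbitrary Banach space, $p=1$, and $\omega:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and subadditive, with $\omega(t)/\log t\to\infty$ as $t\to\infty$.

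\smallskip
\noindent\textbf{(II)} $1<p<\infty$, $\omega(t)=t^p$, and $X$ is reflexive. Moreover, there is $c\ge1$ such that for every $x\in X$ there is an operator $\Pi_x$ on $X$ with $I-\Pi_x$ of finite rank and
\begin{equation}\label{smooth}
\|x+\Pi_xy\|^p\le\|x\|^p+c(1+\|y\|^p)\qquad(y\in X).
\end{equation}

In case (I) we set $\Pi_x=I$ and $c=1$, so that \eqref{smooth} holds in both cases. Case (I) covers the algebras of \cite[Section 3]{CS}. These are defined by a rapidly decreasing $\eta$ with $\eta(s)\eta(t)\le C\eta(s+t)$, and we may take $\omega=C'-\log\eta$ with $C'$ large.

\begin{example}\label{spaces}\rm
For $1<p<\infty$, the space $\ell_p$ falls under (II). Let $\Pi_x$ delete the first $n$ coordinates, with $n$ so large that $\|\Pi_xx\|\le1$. Then $\|x+\Pi_xy\|^p\le\|x\|^p+(1+\|y\|)^p$.

So does every $p$-uniformly smooth space, that is, every space in which $\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+C\|y\|^p$. Such a space is reflexive. For $x\ne0$ take a norming functional $\ell$ and put $\Pi_xy=y-\ell(y)x/\|x\|$. Then $\|\Pi_x\|\le2$ and $\|x-\Pi_xy\|\ge\|x\|$, which gives \eqref{smooth}. For $x=0$ take $\Pi_0=I$. This applies to $L_r$, $1<r<\infty$, with $p=\min(r,2)$.
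\end{example}

In both cases $HV(X)$ contains the continuous polynomials, and
\[
\omega(nt)\le n^p\omega(t),\quad \omega(s+t)\le2^p(\omega(s)+\omega(t)),\quad \omega(t)\le\omega(1)(1+t^p)
\]
for integers $n\ge1$. Hence compositions with a bounded family of affine maps are equicontinuous on $HV(X)$. The Cauchy formula gives
\begin{equation}\label{cauchy}
\|P_kf\|_\eps\le n^{-k}\|f\|_{\eps/n^p},
\end{equation}
so Taylor series converge in $HV(X)$.

For $\psi\in HV(X)'$ let $\|\psi\|'_\eps=\sup\{|\psi(f)|:\|f\|_\eps\le1\}$. This is finite for small $\eps$ and decreases as $\eps\downarrow0$. Following \cite{ACG}, define
\[
T_\psi f(x)=\psi(\tau_xf),\qquad (\phi*\psi)(f)=\phi(T_\psi f).
\]
The operator $T_\psi$ maps polynomials to polynomials, and lowers their degree if $\psi(1)=0$. Since $\|T_\psi f\|_\eps\le\|\psi\|'_\eps\|f\|_{\eps/2^p}$, it is a continuous operator on $HV(X)$. Directional derivatives are operators of this form. Every $T_\psi$ commutes with translations and with directional derivatives, and $T_{\phi*\psi}=T_\phi T_\psi$. Thus $HV(X)'$ is an associative algebra with unit $\delta_0$. If $\psi$ is a character, then $T_\psi$ is multiplicative.

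In case (I) let $\A=HV(X)'$. In case (II) let $\A$ consist of those $\psi\in HV(X)'$ that vanish on all products $\ell f$ with $\ell\in X^*$ and $f\in HV(X)$; for these, $T_\psi(\ell f)=\ell\,T_\psi f$. In either case $\A$ is a subalgebra containing $\delta_0$. It is stable under the truncations $\psi^{(\nu)}=\sum_{k\le\nu}\psi\circ P_k$. Put
\[
N_\eps(\psi)=\sup\{\|T_\psi f\|_\eps:\|f\|_\eps\le1\}.
\]

\begin{lemma}\label{conv}
Let $\psi\in\A$.
\begin{itemize}
\item[(a)] $\psi(f\circ\Pi_x)=\psi(f)$ for all $f\in HV(X)$ and $x\in X$.
\item[(b)] $e^{-\eps\omega(0)}\|\psi\|'_\eps\le N_\eps(\psi)\le e^{c\eps}\|\psi\|'_{c\eps}$.
\item[(c)] If $\psi(1)=0$, then $N_\eps(\psi)\to0$ as $\eps\to0$.
\item[(d)] For every small $\eps$, $N_\eps(\psi-\psi^{(\nu)})\to0$ as $\nu\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is trivial in case (I). In case (II) we argue as in \cite[Section 2]{CGMS}. Write $I-\Pi_x=\sum_i\ell_i\otimes x_i$. If $f$ is a polynomial, then $f-f\circ\Pi_x$ lies in the ideal generated by the $\ell_i$. The general case follows by density.

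The first inequality in (b) comes from $\psi(f)=T_\psi f(0)$. For the second, subadditivity in case (I) and \eqref{smooth} in case (II) give
\[
|f(x+\Pi_xy)|\le\|f\|_\eps\, e^{\eps\omega(\|x\|)}e^{c\eps}e^{c\eps\omega(\|y\|)}.
\]
Apply $\psi$ in the variable $y$ and use (a).

Finally, \eqref{cauchy} gives $\|\psi-\psi^{(\nu)}\|'_{\eps/n^p}\le n^{-\nu}(n-1)^{-1}\|\psi\|'_\eps$ for $n\ge2$. Together with (b), this proves (c) when $\nu=0$ and $n\to\infty$, and (d) when $n=2$.
\end{proof}

The norm $N_\eps$ is submultiplicative and lower semicontinuous for pointwise convergence. By (b), $\A_\eps=\{\psi\in\A:N_\eps(\psi)<\infty\}$ is therefore a Banach algebra, and convergence in it implies pointwise convergence. Each element of $\A$ lies in $\A_\eps$ for all small $\eps$.

\section{The spectrum}

Let $\G=\MV\cap\A$. In case (I) this is the whole spectrum. In case (II), given $\phi\in\MV$, reflexivity provides $a\in X$ with $\phi(\ell)=\ell(a)$ for all $\ell\in X^*$. Then $\psi=\phi\circ\tau_{-a}$ belongs to $\G$. So in both cases every $\phi\in\MV$ has the form
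\begin{equation}\label{split}
\phi(f)=T_\psi f(a),\qquad \psi\in\G,\ a\in X.
\end{equation}

Let $\g$ be the space of all $u\in\A$ such that
\[
u(fh)=f(0)u(h)+h(0)u(f)\qquad(f,h\in HV(X)).
\]
It has a simple description. Let $D_k\subset\mathcal P(^kX)$ be the span of the products of two homogeneous polynomials of positive degree, and let $Z_k\subset\mathcal P(^kX)^*$ be its annihilator. In particular, $Z_1=X^{**}$. For $P\in\mathcal P(^kX)$ we have $\|P\|_\eps=w_k(\eps)\|P\|$, where $w_k(\eps)=\sup_{t\ge0}t^ke^{-\eps\omega(t)}$. By \eqref{cauchy}, restriction to the spaces $\mathcal P(^kX)$ identifies $\g$ with the space of sequences
\begin{equation}\label{sequences}
(u_k)_{k\ge1},\qquad u_k\in Z_k,\qquad \sup_k\frac{\|u_k\|}{w_k(\eps)}<\infty\ \text{ for some }\eps>0,
\end{equation}
with the additional condition $u_1=0$ in case (II). For functions of zero exponential type the growth condition reads $\|u_k\|^{1/k}=O(k)$.

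\begin{theorem}\label{spectrum}
$\G$ is a group under convolution, and
\[
u\longmapsto\exp u=\sum_{n\ge0}\frac{u^{*n}}{n!}
\]
is a bijection from $\g$ onto $\G$. In particular, in case (I) the spectrum $\MV$ is a group parametrized by the sequences \eqref{sequences}.
\end{theorem}

\begin{proof}
By Lemma~\ref{conv}(c), an element of $\A$ that vanishes at $1$ has arbitrarily small norm in a suitable $\A_\eps$. Hence the exponential and logarithmic series define mutually inverse bijections between $\{u\in\A:u(1)=0\}$ and $\{\phi\in\A:\phi(1)=1\}$.

If $u\in\g$, then $T_u$ is a derivation of $HV(X)$. Therefore
\[
u^{*n}(fh)=\sum_{j=0}^n\binom nj u^{*j}(f)\,u^{*(n-j)}(h),
\]
and $\exp u$ is multiplicative.

Conversely, let $\phi\in\G$ and $u=\log\phi$. Let $f$ and $h$ be polynomials. Since $T_u$ lowers degrees,
\[
\exp(su)(fh)-\exp(su)(f)\,\exp(su)(h)
\]
is a polynomial in $s$. It vanishes at the positive integers, because $\exp(nu)=\phi^{*n}$ is a character. So it vanishes identically. Differentiating at $s=0$ and using the density of the polynomials, we get $u\in\g$.

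Finally, $\G$ is closed under convolution, and $\exp(-u)$ is the inverse of $\exp u$.
\end{proof}

Restriction embeds $\Mb$ into $\MV$. We can now compare these sets.

\begin{corollary}
Assume (I).
\begin{itemize}
\item[(a)] The map $\phi\mapsto\phi|_{X^*}$ from $\MV$ onto $X^{**}$ is injective if and only if the polynomials of finite type are dense in every $\mathcal P(^kX)$.
\item[(b)] If $Z_k\ne0$ for infinitely many $k$, then $\MV\ne\Mb$.
\end{itemize}
\end{corollary}

\begin{proof}
The map in (a) sends $\exp u$ to $u_1$. It is injective exactly when $Z_k=0$ for all $k\ge2$, that is, when each of these $D_k$ is dense. Induction on $k$ gives (a).

For (b), choose $u_k\in Z_k$ of norm $w_k(1)$ whenever $Z_k\neq0$. The restriction of $\exp u$ to $\mathcal P(^kX)$ is $u_k$ plus a term that depends only on $u_1,\dots,u_{k-1}$. Choosing the signs of the $u_k$ successively, we make its norm at least $\|u_k\|$. Now $w_k(1)^{1/k}\to\infty$, whereas a character of $H_b(X)$ has norm at most $R^k$ on $\mathcal P(^kX)$ for some $R$.
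\end{proof}

For the classical spaces the group structure gives an explicit element of $\MV\setminus\Mb$. Infinite products like the one below were used for symmetric functions on $\ell_1$ in \cite{CGZ}.

\begin{example}\label{product}\rm
Let $S:X\to\ell_r$ be a surjective operator, with $1\le r<\infty$. Such an operator exists for $X=\ell_r$ and $X=L_r[0,1]$, and with $r=2$ for $C[0,1]$, $\ell_\infty$ and $L_\infty[0,1]$. Choose a bounded sequence $(x_n)$ that $S$ maps to the unit vector basis. Fix an integer $m\ge r$ and put $\xi_n(x)=((Sx)_n)^m$. Since $\log(1+2t^m)=O(t^r)$ on $(0,\infty)$,
\begin{equation}\label{growth}
\prod_n(1+2|\xi_n(x)|)\le e^{C\|x\|^r}.
\end{equation}
Thus $A=\prod_n(1-\xi_n)$ belongs to $H_b(X)$. For fixed $x$, the $n$th factor of $A(x+x_n)$ tends to $0$ and the product of the others stays bounded. If $\phi\in\Mb$ is a cluster point of $(\delta_{x_n})$, it follows that $\phi(\tau_xA)=0$ for all $x$.

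Assume (I) and let $\psi$ be the inverse of $\phi$ in $\MV$. Then $\psi(x\mapsto\phi(\tau_xf))=f(0)$ for all polynomials $f$. If $\psi$ belonged to $\Mb$, this identity would extend by continuity to $H_b(X)$, and for $f=A$ it would read $0=1$. Hence $\MV\ne\Mb$.
\end{example}

\section{Zeros along one-parameter groups}

For $g=(g_1,\dots,g_q)\in HV(X)^q$ and $y_1,\dots,y_q\in X$, put
\[
\Delta g(x;y_1,\dots,y_q)=\det\big(dg_i(x)y_j\big)_{i,j}.
\]
As a function of $x$, this belongs to $HV(X)$. Once vectors $e_1,\dots,e_q$ have been fixed, we write $J(x)=\Delta g(x;e_1,\dots,e_q)$, and $J_j(x;y)$ for the same determinant with $y$ in place of $e_j$. Cramer's rule gives
\begin{equation}\label{cramer}
dg(x)\Big(J(x)y-\sum_{j=1}^qJ_j(x;y)e_j\Big)=0\qquad(x,y\in X).
\end{equation}

We shall measure directions with a norm that depends on the point. The set
\[
K_x=\{y\in X:\|x+\lambda y\|^p\le\|x\|^p+1\text{ whenever }|\lambda|\le1\}
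\]
is a closed, convex and balanced neighbourhood of $0$ contained in $(2\|x\|+1)B_X$. Let $|\cdot|_x$ be the norm with unit ball $K_x$.

\begin{lemma}\label{local}
Let $|y|_x=\theta\le1$. Then $\big|\|x+y\|^p-\|x\|^p\big|\le\theta$. If $\theta<1/2$, then $(1-2\theta)K_x\subset K_{x+y}$. Moreover, $\Pi_x(B_X)\subset2cK_x$.
\end{lemma}

\begin{proof}
Convexity gives $\|x\pm y\|^p\le\|x\|^p+\theta$ and $\|x+y\|^p+\|x-y\|^p\ge2\|x\|^p$. This proves the first assertion. If $|z|_x\le1-2\theta$ and $|\lambda|\le1$, it follows that
\[
\|x+y+\lambda z\|^p\le\|x\|^p+1-\theta\le\|x+y\|^p+1.
\]
The last assertion follows from \eqref{smooth} and convexity.
\end{proof}

We say that $u\in\g$ has \emph{finite order} if $u=u^{(\nu)}$ for some $\nu$. Then $u(h)=\sum_{k=1}^\nu u(P_kh)$ makes sense for every $h$ holomorphic near $0$, and the Leibniz rule remains valid for such functions. By Lemmas~\ref{conv}(a) and \ref{local} and the Cauchy inequalities,
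\begin{equation}\label{ubound}
|u(h)|\le\Big(\sum_{k=1}^\nu(2c/\rho)^k\|u_k\|\Big)\sup_{|y|_x<\rho}|h(y)|
\end{equation}
whenever $h$ is holomorphic on $\{|y|_x<\rho\}$. The constant does not depend on $x$.

Put $E_s=T_{\exp(su)}$ for $s\in\cc$. These operators form a group of automorphisms of $HV(X)$ that commute with directional derivatives. The exponential series shows that $(x,s)\mapsto E_sh(x)$ is entire and that, for small $\eps$,
\begin{equation}\label{evolution}
\partial_sE_sh(x)=u(\tau_xE_sh),\qquad \|E_sh\|_\eps\le e^{|s|N_\eps(u)}\|h\|_\eps.
\end{equation}

\begin{theorem}\label{flow}
Let $u\in\g$ have finite order, let $g\in HV(X)^q$ with $q\ge1$, and consider the complex manifold
\[
M=\{(x,s)\in X\times\cc: E_sg(x)=0\text{ and }d(E_sg)(x)\text{ is onto}\}.
\]
The map $(x,s)\mapsto s$ sends each connected component of $M$ onto $\cc$.
\end{theorem}

\begin{proof}
Let $M_0$ be a component. Define
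\[
m(s)=\sup\big\{|\Delta(E_sg)(x;y_1,\dots,y_q)|\,e^{-\|x\|^p}:(x,s)\in M_0,\ y_j\in K_x\big\},
\]
with $\sup\emptyset=0$. We have $m(s)>0$ exactly when $s$ is in the image of $M_0$. By \eqref{evolution} and the Cauchy inequalities on $x+K_x$,
\begin{equation}\label{decay}
|\Delta(E_sg)(x;y_1,\dots,y_q)|\le C_R\,e^{\|x\|^p/2}\qquad(|s|\le R,\ y_j\in K_x).
\end{equation}
In particular, $m$ is finite. We shall prove the following.

\smallskip
\noindent\emph{Claim.} There is $C_0>0$ such that, for all $\mu,R>0$, there is $t_0>0$ with
\[
m(s+t)\ge e^{-C_0|t|}m(s)\quad\text{whenever }|s|\le R,\ m(s)\ge\mu,\ |t|<t_0.
\]

This suffices. Given $s_0$ with $m(s_0)>0$ and any $s_1$, take $R>\max(|s_0|,|s_1|)$ and $\mu=e^{-C_0|s_1-s_0|}m(s_0)$. Moving along the segment from $s_0$ to $s_1$ in steps shorter than $t_0$, we get $m(s_1)\ge\mu$.

\smallskip
\emph{Step 1: an almost extremal point.} Fix $s$ with $|s|\le R$ and $m(s)\ge\mu$, and let $1/2\le\kappa<1$. Choose $(a,s)\in M_0$ and $e_1,\dots,e_q\in K_a$ such that
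\[
|J(a)|\,e^{-\|a\|^p}\ge\kappa\, m(s).
\]
Here $J$ and $J_j$ are formed with $E_sg$ and $e_1,\dots,e_q$. Suppose that $(x,s)\in M_0$ and $|x-a|_a\le1/4$. By Lemma~\ref{local}, $K_a\subset2K_x$ and $\|x\|^p\le\|a\|^p+1/4$. With $L=2^{q+2}$, the definition of $m(s)$ gives
\begin{equation}\label{minors}
|J(x)|\le L|J(a)|,\qquad |J_j(x;y)|\le L|y|_a|J(a)|.
\end{equation}

\smallskip
\emph{Step 2: a parametrization of fixed size.} Put $\rho=1/(8(q+1)L)$. For $|y|_a<\rho$, consider the differential equation in $\cc^{1+q}$
\[
\dot\alpha=\frac{J(x)}{J(a)},\qquad \dot\beta_j=-\frac{J_j(x;y)}{J(a)},\qquad\text{where } x=a+\alpha y+\sum_j\beta_je_j,
\]
with initial value $0$. By \eqref{cramer}, $E_sg(x)=0$ along the solution. The right-hand sides vanish wherever $d(E_sg)(x)$ is not onto. The solution is not constant, since $\dot\alpha=1$ initially, so by uniqueness it never reaches such a point. Thus $(x,s)$ remains in $M_0$.

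Up to time $1$, and as long as $|x-a|_a\le1/4$, we get from \eqref{minors} that $|\alpha|\le L$ and $|\beta_j|\le L|y|_a$. Consequently $|x-a|_a\le(q+1)L|y|_a<1/8$. The solution therefore exists up to time $1$ and satisfies these bounds throughout.

Denote the values at time $1$ by $\alpha(y)$ and $\beta_j(y)$. They are holomorphic on $\{|y|_a<\rho\}$, by holomorphic dependence on parameters, and $\alpha(0)=1$, $\beta_j(0)=0$. Put
\[
\Phi(y)=a+\alpha(y)y+\sum_j\beta_j(y)e_j.
\]
We have shown that
\begin{equation}\label{param}
(E_sg)\circ\Phi=0,\qquad |J\circ\Phi|\le L|J(a)|,\qquad |\beta_j|\le1.
\end{equation}

\smallskip
\emph{Step 3: the derivation $u$.} Let $h$ be entire. Integration along the segment $x_\theta=(1-\theta)(a+y)+\theta\Phi(y)$ gives
\[
h(\Phi(y))=h(a+y)+(\alpha(y)-1)h_0(y)+\sum_j\beta_j(y)h_j(y),
\]
where $h_0(y)=\int_0^1dh(x_\theta)y\,d\theta$ and $h_j(y)=\int_0^1dh(x_\theta)e_j\,d\theta$. Note that $h_0(0)=0$ and $h_j(0)=dh(a)e_j$. By the Leibniz rule,
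\[
u(h\circ\Phi)=u(\tau_ah)+dh(a)v,\qquad\text{where } v=\sum_ju(\beta_j)e_j.
\]
Let $C_1$ be the constant in \eqref{ubound} for our $\rho$. It depends only on $u$, $c$ and $q$. Taking for $h$ the components of $E_sg$ and then $J$, we obtain from \eqref{param}
\begin{equation}\label{speed}
\begin{gathered}
|v|_a\le qC_1,\qquad u(\tau_aE_sg)+d(E_sg)(a)v=0,\\
|u(\tau_aJ)+dJ(a)v|\le C_1L|J(a)|.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: moving the point.} By \eqref{decay}, $\mu/2\le C_Re^{-\|a\|^p/2}$. Hence $\|a\|$ and the $\|e_j\|$ are bounded in terms of $\mu$ and $R$, and so is the map
\[
\Gamma(b,t)=E_{s+t}g\Big(a+\sum_jb_je_j\Big)
\]
on the unit polydisc of $\cc^{q+1}$. Its Jacobian with respect to $b$ at the origin is $J(a)$, and $|J(a)|\ge\mu/2$. The implicit function theorem gives $t_0>0$ and a holomorphic $b(t)$, defined for $|t|<t_0$, with $b(0)=0$, $|b_j(t)|\le1/2$ and $\Gamma(b(t),t)=0$. Here $t_0$ depends on $\mu$ and $R$, but not on $s$, $\kappa$, $a$ or the $e_j$. Put
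\begin{gather*}
a(t)=a+\sum_jb_j(t)e_j,\\
D(t)=E_tJ(a(t))=\Delta(E_{s+t}g)(a(t);e_1,\dots,e_q).
\end{gather*}
Differentiate $\Gamma(b(t),t)=0$ using \eqref{evolution}, and compare with \eqref{speed}. Since $d(E_sg)(a)$ is injective on the span of the $e_j$, we find $a'(0)=v$. Then \eqref{speed} also gives $|D'(0)|\le C_1L|J(a)|$.

The functions $b$ and $D/J(a)$ are bounded in terms of $\mu$ and $R$, so the Cauchy inequalities control their second order remainders. Let $C_2=(q+L)C_1+1$. After decreasing $t_0$, with the same independence, we have $C_2t_0\le1/4$ and
\[
|a(t)-a|_a\le C_2|t|,\qquad |D(t)|\ge(1-C_2|t|)|J(a)|\qquad(|t|<t_0).
\]
In particular, $(a(t),s+t)\in M_0$. By Lemma~\ref{local}, the vectors $(1-2C_2|t|)e_j$ lie in $K_{a(t)}$, and
\begin{align*}
m(s+t)&\ge(1-2C_2|t|)^q(1-C_2|t|)\,e^{-C_2|t|}\,\kappa\, m(s)\\
&\ge e^{-(4q+3)C_2|t|}\,\kappa\, m(s).
\end{align*}
Letting $\kappa\to1$ proves the Claim with $C_0=(4q+3)C_2$.
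\end{proof}

\section{The Nullstellensatz}

Theorem~\ref{flow} concerns regular zeros and derivations of finite order. The next two lemmas remove these restrictions. Let $f\in HV(X)^N$ and $g\in HV(X)^q$. We call $a\in X$ a \emph{good point} of $(f,g)$ if $g(a)=0$, $dg(a)$ is onto, and $f$ vanishes on a neighbourhood of $a$ in $\{g=0\}$. The first lemma uses the classical device of adjoining Jacobian minors to a system of equations.

\begin{lemma}\label{deflate}
If $f\in HV(X)^N$ has a zero and is not identically zero, then there are $q\ge1$ and $g\in HV(X)^q$ such that $(f,g)$ has a good point.
\end{lemma}

\begin{proof}
Let $Z=\{f=0\}$. Consider the integers $q\ge0$ for which there are $a\in Z$, an open set $U\ni a$ and $g\in HV(X)^q$ such that $g=0$ on $Z\cap U$ and $dg(a)$ is onto. The value $q=0$ is allowed, with $J=1$. Given such data, choose $e_1,\dots,e_q$ with $J(a)\ne0$. On the $q$-dimensional space $a+\operatorname{span}(e_j)$, the point $a$ is an isolated zero of $g$, hence of the $N$ components of $f$. Therefore $q\le N$.

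Take $q$ maximal, and shrink $U$ so that $J$ has no zeros in it. Let $\mathcal I$ be the set of functions in $HV(X)$ that vanish on $Z\cap U$. If $h\in\mathcal I$ and $x\in Z\cap U$, then $d(g,h)(x)$ is not onto, by maximality. So $dh(x)$ vanishes on $\ker dg(x)$. By \eqref{cramer}, the function
\[
W_yh(x)=dh(x)\Big(J(x)y-\sum_jJ_j(x;y)e_j\Big)
\]
belongs to $\mathcal I$ for every $y\in X$.

Near $a$, the set $\{g=0\}$ is a graph $\gamma(y)=a+y+\sum_j\zeta_j(y)e_j\in U$, with $y$ in a small ball of $\ker dg(a)$. The derivative of $t\mapsto\gamma(ty)$ is the only vector of $y+\operatorname{span}(e_j)$ that lies in $\ker dg(\gamma(ty))$. Thus
\[
\frac{d}{dt}h(\gamma(ty))=\frac{W_yh(\gamma(ty))}{J(\gamma(ty))}.
\]
By induction on $n$, for every $h\in\mathcal I$ the function $h(\gamma(ty))$ vanishes to order at least $n$ at $t=0$. Hence $h\circ\gamma=0$, and in particular $f\circ\gamma=0$. Finally, $q=0$ would force $f$ to vanish near $a$, and so identically.
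\end{proof}

\begin{lemma}\label{stable}
Let $a$ be a good point of $(f,g)$ and let $\eps>0$. There are an open set $U\ni a$ and $\eta>0$ with the following property. If $\psi\in\G$ and $N_\eps(\psi-\delta_0)<\eta$, then $T_\psi g$ has a zero in $U$, and all its zeros in $U$ are good points of $(T_\psi f,T_\psi g)$.
\end{lemma}

\begin{proof}
We may assume $a=0$. Write $X=Y\oplus\cc^q$ so that $dg(0)(y,z)=z$. We measure derivatives in the maximum norm of this product. Since $(y,g)$ is a local coordinate system, there is $r>0$ such that, on a neighbourhood of the closure of $U=\{\|y\|<r,\ |z|<r\}$,
\[
\|dg-dg(0)\|\le1/8\qquad\text{and}\qquad f_j=\sum_{i=1}^qc_{ji}g_i
\]
with holomorphic functions $c_{ji}$.

Put $F(x,t)=\psi(f(x+t\,\cdot))$ and $G(x,t)=\psi(g(x+t\,\cdot))$. These maps are entire on $X\times\cc$, being uniform limits of polynomials on bounded sets. At $t=1$ they equal $T_\psi f$ and $T_\psi g$. For $|t|\le1$, Lemma~\ref{conv}(b) gives
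\[
|G_i(x,t)-g_i(x)|\le e^{\eps\omega(0)}\eta\,\|\tau_xg_i\|_\eps,
\]
and $\|\tau_xg_i\|_\eps$ is bounded for bounded $x$. So if $\eta$ is small, then $|G(0,t)|\le r/4$ and $\|d_xG-dg(0)\|\le1/4$ on $\overline U$, for all $|t|\le1$. In particular, $d_xG$ is onto there. For $\|y\|<r$, the map $z\mapsto z-G(y,z,t)$ is a contraction of $\{|z|\le r\}$ into $\{|z|\le r/2\}$. The zeros of $G(\cdot,t)$ in $U$ therefore form a graph $z=\zeta(y,t)$, where $\zeta(y,\cdot)$ is continuous on the closed unit disc and holomorphic inside.

It remains to prove that $F(y,\zeta(y,t),t)=0$. For $h$ holomorphic on $U$, define holomorphic functions on $U$ by $\Theta_nh(x)=\psi(P_n(\tau_xh))$. Since $\psi$ is multiplicative,
\[
\Theta_n(h_1h_2)=\sum_{l=0}^n\Theta_lh_1\cdot\Theta_{n-l}h_2 .
\]
Also $F=\sum_nt^n\Theta_nf$ and $G=\sum_nt^n\Theta_ng$. Hence, for every $n$, the holomorphic function
\[
F_j-\sum_{i=1}^q\Big(\sum_{l<n}t^l\,\Theta_lc_{ji}\Big)G_i
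\]
on $U\times\cc$ is divisible by $t^n$. Substituting $x=(y,\zeta(y,t))$, we see that $t\mapsto F(y,\zeta(y,t),t)$ vanishes to infinite order at $0$. It therefore vanishes on the closed disc.
\end{proof}

\begin{theorem}\label{main}
Assume (I) or (II). For every $\phi\in\MV$ and all $f_1,\dots,f_N\in HV(X)$ there is $x\in X$ such that
\[
\phi(f_j)=f_j(x),\qquad j=1,\dots,N.
\]
In particular, \eqref{range} holds and $\{\delta_x:x\in X\}$ is weak-star dense in $\MV$.
\end{theorem}

\begin{proof}
We first show that if $f\in HV(X)^N$ has a zero and $\psi\in\G$, then $T_\psi f$ has a zero. We may assume that $f\ne0$. By Lemma~\ref{deflate}, some pair $(f,g)$ has a good point.

By Theorem~\ref{spectrum}, $\psi=\exp u$ with $u\in\g$. The truncations $u^{(\nu)}$ lie in $\g$. By Lemma~\ref{conv}(d), the characters $\chi_\nu=\exp(-u^{(\nu)})*\psi$ converge to $\delta_0$ in $\A_\eps$, for a fixed small $\eps$. Lemma~\ref{stable} then gives $\nu$ such that the pair $(\tilde f,\tilde g)=(T_{\chi_\nu}f,T_{\chi_\nu}g)$ has a good point $a$.

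Put $E_s=T_{\exp(su^{(\nu)})}$. Let $M$ be the manifold of Theorem~\ref{flow} for $u^{(\nu)}$ and $\tilde g$, and let $M_0$ be the component of $(a,0)$. Apply Lemma~\ref{stable} to $(\tilde f,\tilde g)$ and the characters $\exp(su^{(\nu)})$ with $s$ small. It shows that the holomorphic map $(x,s)\mapsto E_s\tilde f(x)$ vanishes on a neighbourhood of $(a,0)$ in $M_0$. By the identity principle, it vanishes on all of $M_0$. Theorem~\ref{flow} provides a point $(x,1)\in M_0$, and $T_\psi f(x)=E_1\tilde f(x)=0$.

Now let $\phi\in\MV$ and let $f=(f_1,\dots,f_N)$ be arbitrary. By \eqref{split}, there is $\psi\in\G$ such that $T_\psi f-\phi(f)$ has a zero. Applying what we have proved to this map and to $\psi^{-1}\in\G$, we conclude that $f-\phi(f)$ has a zero.
\end{proof}

We now use a theorem of Arens \cite{Ar} (see also \cite[Proposition 32.13]{Mu}). In a commutative, unital, locally multiplicatively convex Fr\'echet algebra, finitely many elements generate the unit ideal unless some continuous character vanishes on all of them.

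\begin{theorem}\label{null}
Let $f_1,\dots,f_N$ be entire functions of zero exponential type on a complex Banach space $X$. The following are equivalent.
\begin{itemize}
\item[(i)] The functions $f_1,\dots,f_N$ have no common zero in $X$.
\item[(ii)] The sum $|f_1|+\dots+|f_N|$ is bounded away from $0$ on every bounded set.
\item[(iii)] There are $h_1,\dots,h_N\in H_b(X)$ with $f_1h_1+\dots+f_Nh_N=1$.
\end{itemize}
If $X$ and $p$ are as in (II), the same holds whenever $|f_j(x)|\le C_\eps e^{\eps\|x\|^p}$ for every $\eps>0$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and take $\omega(t)=t^p$, with $p=1$ for the first statement. Every $\phi\in\Mb$ restricts to an element of $\MV$. By Theorem~\ref{main}, it cannot vanish on all the $f_j$. Arens' theorem, applied to $H_b(X)$, gives (iii).
\end{proof}

We finish by showing that these growth conditions cannot be relaxed.

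\begin{theorem}\label{critical}
Let $1\le r<\infty$. Let either $X=\ell_r$ and $p=r$, or $X=L_r[0,1]$ and $p=\min(r,2)$.
\begin{itemize}
\item[(a)] If finitely many entire functions on $X$ have no common zero and are $O(e^{\eps\|x\|^p})$ for every $\eps>0$, then they generate the unit ideal of $H_b(X)$.
\item[(b)] For each $\eps>0$ there are three entire functions on $X$ that have no common zero, are $O(e^{\eps\|x\|^p})$, and generate a proper ideal of $H_b(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{null} and Example~\ref{spaces}.

For (b), recall that $X$ contains a complemented copy of $\ell_p$. Let $\xi_n$, $x_n$ and $A$ be as in Example~\ref{product}, for a surjection onto $\ell_p$. Put
\[
B=\sum_n\xi_n\prod_{j\ne n}(1-\xi_j),\qquad C=\sum_n\frac{\xi_n}{n}\prod_{j\ne n}(1-\xi_j).
\]
The functions $A$, $B$ and $C$ are entire and are dominated by the product in \eqref{growth}. If $A(x)=0$, then $\xi_n(x)=1$ for some $n$. Only the $n$th terms of the two sums can then be nonzero, so $C(x)=B(x)/n$. Hence $A$, $B-1$ and $C$ have no common zero.

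On the other hand, their values at $x_n$ are $0$, $0$ and $1/n$. Since $(x_n)$ is bounded, they generate a proper ideal of $H_b(X)$. Replacing $x$ by $\lambda x$, with $\lambda>0$ small, preserves both properties and makes the type smaller than $\eps$.
\end{proof}

\end{document}
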